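\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A Short Proof of the Oracle Inequality for\\ Bayesian Noisy Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mai and Alquier~\cite{MA} gave an oracle inequality for a Bayesian matrix completion estimator under an arbitrary sampling distribution. We give a short elementary proof, with the same prior, temperature, noise assumption and leading constant. One exponential moment bound for a pair of matrices, combined with the Cauchy--Schwarz inequality, replaces the whole PAC-Bayesian argument. The statement needs one correction: ``rank'' must mean the number of columns in a factorization allowed by the prior, which is how the original proof uses it. We show that with the algebraic rank the statement is false, and that our proof gives it for a modified prior.
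\end{abstract}

\section{Introduction}

A recommender system sees a few noisy ratings and has to predict all the others. The usual model is an unknown $m\times p$ matrix $M^0$, close to a matrix of low rank, and i.i.d.\ observations $(X_i,Y_i)$ with
\[
Y_i=M^0_{X_i}+\mathcal{E}_i,\qquad i=1,\dots,n.
\]
The position $X_i$ has an arbitrary law $\Pi$ on $\{1,\dots,m\}\times\{1,\dots,p\}$, and the noise $\mathcal{E}_i$ is centered and independent of $X_i$. As in~\cite{MA}, the condition $n<mp$ is part of the definition of the problem. The empirical risk and the excess prediction risk of a matrix $M$ are
\[
r(M)=\frac1n\sum_{i=1}^n(Y_i-M_{X_i})^2,\qquad
d(M)=\|M-M^0\|_{F,\Pi}^2=\sum_{i,j}\Pi_{ij}(M_{ij}-M^0_{ij})^2 .
\]
We write $\|M\|_\infty=\max_{i,j}|M_{ij}|$ and $K=\min(m,p)$.

Penalized estimators for this problem are analyzed in~\cite{Klopp,KLT}, and~\cite{KLT} gives a minimax lower bound of order $(m+p)\rank(M^0)/n$. On the Bayesian side, Mai and Alquier~\cite{MA} studied a posterior mean with no condition on $\Pi$. Their proof follows Catoni's method~\cite{Catoni}. It applies Bernstein's inequality in both directions, derives two PAC-Bayesian bounds, links them by the Donsker--Varadhan formula and a union bound, and then expands the risk under a localized prior.

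Later work keeps this two-sided structure. Mai~\cite{Mai} quotes the PAC-Bayesian step of~\cite{MA} and changes the prior. Wang and Yang~\cite{WY} combine two PAC-Bayesian bounds for general losses. The contraction theorems for fractional posteriors in~\cite{AR,BPY} control the second direction by a variance, at the price of a polynomial dependence on the confidence level.

In this paper, we prove the oracle inequality from a single one-sided estimate and one application of Markov's inequality. No concentration theorem, Kullback--Leibler divergence, variational formula or union bound is needed. Section~\ref{sec:main} states the result. Section~\ref{sec:rank} shows that our correction to the statement of~\cite{MA} is necessary, and recovers the uncorrected inequality for another prior. The complete proof of the theorem is in the appendix.

\section{Main Result}
\label{sec:main}

The assumptions, the prior and the estimator are those of~\cite{MA}.

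\begin{assume}\label{A1}
$\|M^0\|_\infty\le L$ for a known constant $L>0$.
\end{assume}

\begin{assume}\label{A2}
The $\mathcal{E}_i$ are independent of each other and of $X_1,\dots,X_n$. For known $\sigma,\xi>0$, they satisfy $\E\mathcal{E}_i^2\le\sigma^2$ and $\E|\mathcal{E}_i|^j\le\sigma^2j!\,\xi^{j-2}$ for all integers $j\ge3$.
\end{assume}

Fix $\tau\in(0,1)$, $\delta=\sqrt{2L/K}$ and $0\le\kappa\le n^{-1}\sqrt{L/(10K)}$. The prior $\pi$ is the law of $UV^T$, where $U\in\mathbb{R}^{m\times K}$ and $V\in\mathbb{R}^{p\times K}$ are generated as follows. First draw $k\in\{1,\dots,K\}$ with probability $\tau^{k-1}(1-\tau)/(1-\tau^K)$. Then draw all entries of $U$ and $V$ independently, uniformly on $[-\delta,\delta]$ in the first $k$ columns and uniformly on $[-\kappa,\kappa]$ in the others. Every draw satisfies $\|UV^T\|_\infty\le K\delta^2=2L$. The estimator is
\[
\widehat M_\lambda=\int M\,\hat\rho_\lambda(dM),\qquad
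\frac{d\hat\rho_\lambda}{d\pi}(M)=\frac{e^{-\lambda r(M)}}{\int e^{-\lambda r}d\pi},
\]
and it is used at
\[
\lambda^*=\frac{n}{2\C},\qquad \C=\big[12L(2\xi+3L)\big]\vee\big[8\sigma^2+18L^2\big].
\]

Let $\mathcal{M}(x)$ be the set of products $UV^T$ whose factors have $K$ columns and entries in $[-\sqrt{x/K},\sqrt{x/K}]$. For $M\in\mathcal{M}(2L)$, define the \emph{width} $w(M)$ as the least $k\ge1$ such that
\[
M=UV^T\quad\text{with}\quad U\in[-\delta,\delta]^{m\times k},\quad V\in[-\delta,\delta]^{p\times k}.
\]

\begin{theorem}\label{MAIN}
Under Assumptions~\ref{A1} and~\ref{A2}, let $\max(m,p)\le n<mp$ and $\varepsilon\in(0,1)$. With probability at least $1-\varepsilon$,
\[
\|\widehat M_{\lambda^*}-M^0\|_{F,\Pi}^2\le\inf_{M\in\mathcal{M}(2L)}\left\{3\|M-M^0\|_{F,\Pi}^2+\mathscr{C}\,\frac{(m+p)\,w(M)\log K}{n}+\frac{4\C\log(1/\varepsilon)}{n}\right\},
\]
where $\mathscr{C}=\C\big(12+2\log\frac{1}{\tau(1-\tau)}\big)$ depends only on $L,\xi,\sigma,\tau$.
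\end{theorem}

Theorem~1 of~\cite{MA} has the smaller set $\mathcal{M}(L)$, the larger last term $8\C\log(2/\varepsilon)/n$, and $\rank(M)$ in place of $w(M)$. Step~2 of its proof assumes that, after reordering, the bounded factors of $M$ have only $k_0=\rank(M)$ nonzero columns, and it needs $k_0\ge1$. Whenever this holds, $w(M)=\rank(M)$. So Theorem~\ref{MAIN} contains the inequality of~\cite{MA} for every $M$ to which that proof applies. For general $M\in\mathcal{M}(L)$ no such factorization exists, and Proposition~\ref{counter} shows that the printed inequality can then fail.

Several ideas in our proof come from earlier work. Bounding a normalizing constant from below by the prior mass of a neighborhood is classical~\cite{GGV}. Risk bounds for tempered posteriors that involve only prior mass appear in~\cite{BPY,SM,WY,Zhang}, and our Step~1 is a bound of this known type. Comparing the losses of two arbitrary parameters is the idea behind Catoni's relative bounds~\cite{Catoni} and the posteriors of Audibert and Catoni~\cite{AC} and Baraud~\cite{Baraud}. The simplification here is to bound the numerator and the denominator of the ordinary Gibbs posterior together, by one double integral, before taking any expectation.

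\begin{remark}
If $M^0\in\mathcal{M}(2L)$, the choice $M=M^0$ gives the rate $(m+p)w(M^0)\log(K)/n$. If $\Pi$ is uniform, the loss is the squared Frobenius norm divided by $mp$.
\end{remark}

\begin{remark}
As in~\cite{MA}, the condition $n<mp$ is used only to simplify the final expression. Inequality~\eqref{explicit} in the appendix holds for every $n\ge\max(m,p)$.
\end{remark}

\section{Comparison of width and algebraic rank}
\label{sec:rank}

\subsection{A counterexample for the algebraic rank}

Every $M\in\mathcal{M}(2L)$ satisfies $\|M\|_\infty\le 2Lw(M)/K$. A rank-one matrix with an entry equal to $L$ therefore has width at least $K/2$. This affects the estimator itself, and not only its analysis.

\begin{proposition}\label{counter}
Let $L=\sigma=\xi=1$, let $m=p=K\ge4$ be even, and let $n=K^2/4$. Take $\Pi$ uniform, any centered noise with $|\mathcal{E}_i|\le1$, and all entries of $M^0$ equal to $1$. Then $M^0\in\mathcal{M}(L)$ and $\rank(M^0)=1$, but for every sample and all admissible $\tau,\kappa$,
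\[
\|\widehat M_{\lambda^*}-M^0\|_{F,\Pi}^2\ge 1/5 .
\]
\end{proposition}

All the hypotheses of~\cite[Theorem 1]{MA} hold here. Read with the algebraic rank, that theorem would bound this risk by $O(\log K/K)$ with probability at least $1/2$. That reading is thus false for large $K$.

\begin{proof}
Factors with all entries equal to $K^{-1/2}$ show that $M^0\in\mathcal{M}(1)$. We have $\C=60$, and $0\le r\le16$ on the support of $\pi$. Hence $d\hat\rho_{\lambda^*}/d\pi\le e^{16\lambda^*}=e^{K^2/30}$.

Let $S(M)$ be the average of the entries of $M$, and let $\bar V_\ell$ be the average of column $\ell$ of $V$. Under the prior, given $k$ and $V$,
\[
S(UV^T)=\sum_{i,\ell}U_{i\ell}\bar V_\ell/K
\]
is a sum of $K^2$ independent symmetric variables bounded by $\delta^2/K=2/K^2$. It follows that $\int e^{K^2S/8}d\pi\le\cosh(1/4)^{K^2}\le e^{K^2/32}$. By Jensen's inequality,
\[
e^{K^2S(\widehat M_{\lambda^*})/8}\le\int e^{K^2S/8}\,d\hat\rho_{\lambda^*}\le e^{K^2/30+K^2/32}.
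\]
So $S(\widehat M_{\lambda^*})\le31/60$, and $d(\widehat M_{\lambda^*})\ge(1-S(\widehat M_{\lambda^*}))^2\ge(29/60)^2>1/5$.
\end{proof}

\subsection{A prior that adapts to the algebraic rank}

Define a prior $\pi'$ as follows. With probability $1/2$, output the zero matrix. Otherwise, draw $k$ as before, draw $U\in\mathbb{R}^{m\times k}$ and $V\in\mathbb{R}^{p\times k}$ with independent entries uniform on $[-\sqrt L,\sqrt L]$, and clip each entry of $UV^T$ to $[-L,L]$. (Suzuki~\cite{Suzuki} also truncates the product rather than the factors.) Let $\widehat M'_{\lambda^*}$ be the estimator built from $\pi'$.

\begin{proposition}\label{repair}
Under the hypotheses of Theorem~\ref{MAIN}, with probability at least $1-\varepsilon$,
\[
d(\widehat M'_{\lambda^*})\le\inf_{\|M\|_\infty\le L}\left\{3d(M)+\mathscr{C}\,\frac{(m+p)\rank(M)\log K}{n}+\frac{4\C\log(2/\varepsilon)}{n}\right\}.
\]
\end{proposition}

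Since $\|M\|_\infty\le L$ on $\mathcal{M}(L)$, the inequality printed in~\cite{MA} holds for $\pi'$ with no change.

\begin{proof}
We use the two steps of the appendix. The rank is lower semicontinuous, so the infimum is attained at some deterministic $M$. If $M=0$, apply~\eqref{mass} with $D=d(0)$, noting that $\pi'(d\le D)\ge1/2$.

Otherwise, let $k=\rank(M)$. Following the maximal volume principle (see~\cite{GZT}), choose a $k\times k$ submatrix $M_{IJ}$ whose determinant is largest in absolute value. The columns in $J$ span the column space, so $M=M_{\cdot J}W$ with $W=M_{IJ}^{-1}M_{I\cdot}$. By Cramer's rule, $\|W\|_\infty\le1$. Thus $U=M_{\cdot J}/\sqrt L$ and $V=\sqrt L\,W^T$ have entries in $[-\sqrt L,\sqrt L]$, and $M=UV^T$.

Now repeat Step~2 with $\delta=\sqrt L$. The lower bound on the prior probability is halved, which replaces $\varepsilon$ by $\varepsilon/2$. Clipping does not increase the distance to $M$, so $\|N-M\|_\infty\le2kL\eta$ and $d(N)\le d(M)+30kL^2\eta$. The term $90L^2\eta$ in~\eqref{explicit} is therefore multiplied by $k$, and the last display of the appendix allows for this factor.
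\end{proof}

\section{Conclusion}

The oracle inequality of Mai and Alquier follows from one exponential moment and the prior probability of a box. For their prior, the complexity term must be the width rather than the algebraic rank. After the factors are rescaled and their product is clipped, the same proof gives the algebraic rank.

\section*{Appendix: Proof of Theorem~\ref{MAIN}}

Throughout, $\lambda=\lambda^*=n/(2\C)$ and $\widehat M=\widehat M_{\lambda^*}$. We use that $\C$ is at least each of $36L^2$, $24L\xi$ and $9L^2+8\sigma^2$.

\begin{lemma}\label{pair}
If $\|M\|_\infty\le2L$ and $\|N\|_\infty\le2L$, then $\E\,e^{\lambda[r(N)-r(M)]}\le e^{\lambda[3d(N)-d(M)]/2}$.
\end{lemma}

\begin{proof}
Consider one observation $(X,Y)$ with noise $\mathcal{E}$. Put $a=M_X-M^0_X$ and $b=N_X-M^0_X$, so that $|a|,|b|\le3L$ and $|a-b|\le4L$. Its contribution to the exponent is
\[
\frac{(Y-N_X)^2-(Y-M_X)^2}{2\C}=u+s\mathcal{E},\qquad u=\frac{b^2-a^2}{2\C},\quad s=\frac{a-b}{\C},
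\]
where $|u|\le1/8$ and $|s|\xi\le1/6$. Expanding the exponential and using Assumption~\ref{A2},
\[
\E[e^{s\mathcal{E}}\mid X]\le1+\sigma^2s^2\Big(\frac12+\sum_{j\ge1}6^{-j}\Big)=1+\frac7{10}\sigma^2s^2 .
\]
Also $e^u\le1+u+u^2\le10/7$, and $u^2+\sigma^2s^2\le(9L^2+8\sigma^2)(a^2+b^2)/(4\C^2)$. Therefore
\[
\E[e^{u+s\mathcal{E}}\mid X]\le1+u+u^2+\sigma^2s^2\le1+u+\frac{a^2+b^2}{4\C}=1+\frac{3b^2-a^2}{4\C}.
\]
Average over $X$, use $1+x\le e^x$, and multiply over the $n$ independent observations.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{MAIN}}]
The first step bounds the risk by a prior mass, and is valid for any prior supported on $\{\|M\|_\infty\le2L\}$. The second step estimates that mass.

\subsubsection*{Step 1:}
Fix $D$ such that $B=\{N:d(N)\le D\}$ has $\pi(B)>0$, and let $Z=\int e^{-\lambda r}d\pi$. Jensen's inequality for the convex function $e^{\lambda d/2}$ and the Cauchy--Schwarz inequality give
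\[
e^{\lambda d(\widehat M)/2}\le\frac1Z\int e^{\lambda d(M)/2-\lambda r(M)}\pi(dM),\qquad
\pi(B)^2\le Z\int_Be^{\lambda r(N)}\pi(dN).
\]
When we multiply them, $Z$ cancels. By Tonelli's theorem and Lemma~\ref{pair},
\[
\pi(B)^2\,\E\,e^{\lambda d(\widehat M)/2}\le\int\!\!\int_Be^{\lambda d(M)/2}\,\E\,e^{\lambda[r(N)-r(M)]}\,\pi(dN)\,\pi(dM)\le\pi(B)\,e^{3\lambda D/2}.
\]
By Markov's inequality, with probability at least $1-\varepsilon$,
\begin{equation}\label{mass}
d(\widehat M)\le3D+\frac{4\C}{n}\log\frac1{\varepsilon\,\pi(d\le D)} .
\end{equation}

\subsubsection*{Step 2:}
The sets $\{w\le k\}$ are compact, so the infimum in the theorem is attained at some deterministic $M$. Write $M=UV^T$ with $k=w(M)$ columns and entries in $[-\delta,\delta]$, and put $\eta=\max(m,p)/n\in[1/n,1]$.

Consider the event that the prior selects this $k$, and that each of the $(m+p)k$ entries in the first $k$ columns of its factors falls within $\eta\delta$ of the corresponding entry of $U$ or $V$. Each entry does so with probability at least $\eta/2$, even at the boundary of $[-\delta,\delta]$. The event thus has prior probability at least $[\tau(1-\tau)]^k(\eta/2)^{(m+p)k}$. On it, the drawn matrix $N$ satisfies
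\[
\|N-M\|_\infty\le2k\delta^2\eta+K\kappa^2\le5L\eta,\qquad
d(N)\le d(M)+6L\|N-M\|_\infty\le d(M)+30L^2\eta .
\]
Taking $D=d(M)+30L^2\eta$ in~\eqref{mass} gives, with probability at least $1-\varepsilon$,
\begin{equation}\label{explicit}
d(\widehat M)\le3d(M)+90L^2\eta+\frac{4\C}{n}\left[(m+p)k\log\frac2\eta+k\log\frac1{\tau(1-\tau)}+\log\frac1\varepsilon\right].
\end{equation}
Finally, $n<mp$ gives $1\le1/\eta<K$. So $K\ge2$, $\log K\ge2/3$, and
\[
90kL^2\eta\le\frac{4\C(m+p)k\log K}{n},\qquad \log\frac2\eta\le2\log K,\qquad 2\le(m+p)\log K .
\]
Inserting these bounds in~\eqref{explicit} proves the theorem.
\end{proof}

\end{document}
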